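# Energy of fluctuations of the order parameter of superfluid ³He in aerogel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state energy of the Ginzburg–Landau functional with a weak random anisotropy is found rigorously, with an error of the order of the Imry–Ma gain. In the ABM phase it contains a positive logarithmic term, due to spontaneous superflow, which exceeds that gain. Weak disorder does not select the quasi-isotropic phases.

Aerogel acts on the order parameter $A_{\mu j}$ through a random traceless symmetric tensor $\varepsilon\eta_a(x)T_a$, where $T_1,\dots,T_5$ is an orthonormal basis of such tensors. With the isotropic gradient energy of Ref. [3], the free energy density in units of $N(0)$ is
$$f=K|\nabla A|^2+f_0(A)+\varepsilon\eta_aQ_a(A),\qquad f_0=-\tau|A|^2+\tfrac12\sum_{s=1}^5\beta_sI_s,\qquad Q_a={\rm tr}(AT_aA^\dagger).\tag1$$
Here $\tau>0$ and $I_s$ are the usual quartic invariants. The $\eta_a$ are independent centered stationary Gaussian fields with spectral density $S(k)=s(k)^2$, where $s$ is a real even Schwartz function and $s(0)\ne0$.

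The energy of fluctuations along the directions of degeneracy has been disputed. Volovik [4] and Mineev and Zhitomirsky [5], following Imry and Ma [6], attribute to the ABM phase a gain of order $\varepsilon^4$. Fomin [1] estimated the other fluctuations at order $\varepsilon^2$, as for a scalar order parameter [7], and the degenerate ones at the order of the condensation energy. He concluded that they select quasi-isotropic ("robust") phases, for which all $Q_a=0$. He later lowered the second estimate to $\varepsilon^{4/3}$ [2].

Replica calculations of Aoyama and Ikeda favor the ABM state [8]. Superflow in its random texture is discussed in Refs. [8,9], and the linear theory of the texture is given in Ref. [10]. The rigorous results of Refs. [11,12] concern the loss of order. I know of no controlled calculation of the energy beyond second order.

Let $\mathcal E(\varepsilon)$ be the infimum of $\mathsf Ef$ over fields $A$ jointly stationary with $\eta$, where $\mathsf E$ is the ensemble average. This is the thermodynamic limit of the minimal energy density in a cube with a constant boundary value. Indeed, tiling space with minimizers and shifting the tiling at random gives a stationary field. Conversely, a stationary field can be cut off near the boundary at a surface cost.

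Assume that the quartic form in $f_0$ is positive definite. Assume also that the absolute minima of $f_0$ form one orbit $M\subset\mathbb R^{18}$ of the symmetry group, and that the Hessian $H$ of $f_0$ is positive in directions normal to $M$. On $M$, let $n_a^\lambda$ be the projection of the gradient of $Q_a$ on the eigenspace of $H$ with eigenvalue $\lambda$. Put $h^\lambda_{ab}=\langle n^\lambda_a,n^\lambda_b\rangle$ and $X_a=n_a^0$. The $X_a$ are tangent to $M$, and they all vanish exactly when $M$ is robust. Define
$$c_2=\frac12\sum_\lambda h^\lambda_{aa}\int\frac{d^3k}{(2\pi)^3}\frac{S(k)}{2Kk^2+\lambda},\qquad c_4=\frac{S(0)^2\,\mathfrak c}{1024\pi^2K^3},$$
$$\mathfrak c=\sum_{a,b}\Big(|[X_a,X_b]|^2-|{\rm grad}_Mh^0_{ab}|^2\Big).\tag2$$
By symmetry $h^\lambda_{aa}$ and $\mathfrak c$ are constant on $M$.

**Theorem.** *For fixed $K,\tau,\beta_s,S$ and $\varepsilon\to0$,*
$$\mathcal E(\varepsilon)=\min f_0-c_2\varepsilon^2+c_4\varepsilon^4\ln\varepsilon^{-2}+O(\varepsilon^4).\tag3$$
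*There are $c,C>0$ such that every stationary field satisfies*
$$\mathsf Ef-\mathcal E\ge c\,\mathsf E\min\{{\rm dist}(A,M)^2,1\}-C\varepsilon^2.\tag4$$
*If $M$ is robust, then $c_4=0$. If $M$ is the ABM phase, with $|A|^2=\Delta^2=\tau/\beta_{245}$, then*
$$c_2=\Delta^2\!\int\!\frac{d^3k}{(2\pi)^3}S(k)\left[\frac1{2Kk^2}+\frac{1/6}{Kk^2+2\tau}+\frac1{Kk^2+2\tau\beta_{13}/\beta_{245}}\right],\qquad c_4=\frac{\Delta^2S(0)^2}{128\pi^2K^3}.\tag5$$
*In that case every stationary field with $\mathsf Ef\le\mathcal E+O(\varepsilon^4)$ carries superflow:*
$$\mathsf E\,v_s^2=\Big(\frac\hbar{2m}\Big)^2\frac{S(0)^2}{128\pi^2K^4}\,\varepsilon^4\ln\varepsilon^{-2}+O(\varepsilon^4).\tag6$$
*Here $v_s$ is the superfluid velocity of the nearest ABM order parameter. It is set to zero where $A$ leaves a fixed small neighborhood of $M$.*

The proof does not assume a nonzero average order parameter. Absorbing singular terms into squares follows the variational method of Barashkov and Gubinelli [13]. The construction over scales borrows ideas from paracontrolled calculus [14] and from Ref. [15].

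Rescale length so that $K=1/2$ and put $\delta=\varepsilon^2$. Then measure length in units of the Imry–Ma length $1/\delta$ and $f-\min f_0$ in units of $\delta^2$. This gives
$$f=\tfrac12|\nabla A|^2+\delta^{-2}V(A)+\eta_aQ_a(A),\qquad V=f_0-\min f_0,$$
where $\eta_a$ is white noise $\xi_a$ filtered with the symbol $s(\delta k)$. We must show that $\inf\mathsf Ef=-c_2/\delta+c_4\ln\delta^{-1}+O(1)$.

Write $\|F\|_p=(\mathsf E|F|^p)^{1/p}$, $\|F\|=\|F\|_2$ and $F^\circ=F-\mathsf EF$. The symbol $O_p$ denotes a bound in every $L^p$, $p<\infty$. Implied constants do not depend on $\delta$ or $A$. For polynomials in $\xi$ of bounded degree all these norms are comparable, by hypercontractivity.

Let $P_{\le j}$ be dyadic dilates of a smooth radial Fourier multiplier, equal to 1 for $|k|\le2^j$ and to 0 for $|k|\ge2^{j+1}$. Put $P_0=P_{\le0}$ and $P_j=P_{\le j}-P_{\le j-1}$. Choose $J$ with $2^J\asymp\delta^{-2}$, and define
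$$Y_j=\nabla^{-2}P_j\eta\quad(1\le j\le J),\qquad y^0=Y=\sum_jY_j,\qquad y^\lambda=(\nabla^2-\lambda\delta^{-2})^{-1}\eta\quad(\lambda>0),$$
with $Y_j=0$ for $j>J$. Then $\nabla^nY_j=O_p(2^{(n-1/2)j})$ and $\eta^{\rm rest}:=\eta-\nabla^2Y=O_p(1)$.

Call a Gaussian field *massive* if its symbol is $\delta$ times a Schwartz function of $\delta k$. For $\lambda>0$, the fields $\nabla y^\lambda$ and $\delta^{-1}y^\lambda$ are massive, and so is $\delta\eta$. Massive fields and the components of $\nabla Y$ have size $O_p(\delta^{-1/2})$. Their symbols are $O(|k|^{-1}(1+\delta|k|)^{-20})$, and their kernels are bounded in $L^{6/5}(\mathbb R^3)$.

The fields of second order are
$$D^\lambda_{ab}=(\nabla y_a^\lambda\cdot\nabla y_b^\lambda+\lambda\delta^{-2}y_a^\lambda y_b^\lambda)^\circ,\qquad W_{n,ab}=\sum_{j\le n}Y_{j,a}\big(\nabla Y_{<j,b}+\tfrac12\nabla Y_{j,b}\big)-(a\leftrightarrow b).$$
Put $W=W_J$, so that ${\rm curl}\,W_{ab}=\nabla Y_a\times\nabla Y_b$. Set $Z_0^\perp=P_0W$, and for $i\ge1$ set
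$$Z_i^\lambda=\nabla\nabla^{-2}P_iD^\lambda,\qquad Z^\perp_{i,ab}=-\nabla^{-2}{\rm curl}\,P_i(\nabla Y_a\times\nabla Y_b).$$
The sums over $i$ are $Z^\lambda$ and $Z^\perp$. The letters $Z,Z'$ denote any of these.

By Wick's theorem, the spectral density of $D^\lambda$ and of ${\rm curl}\,W$ is $O(|k|^{-1}(1+\delta|k|)^{-10})$. For $\lambda>0$ the factor $|k|^{-1}$ can be replaced by $\delta$. The spectral density of $W$ is at most a constant times $\int|q|^{-2}(1+|k|+|q|)^{-4}d^3q\lesssim(1+|k|)^{-3}$. Hence $P_0D^\lambda$ and $P_iW$ are $O_p(1)$, and
$$\|Z_i\|\lesssim(1+\delta2^i)^{-5},\qquad\|Z_i^\lambda\|\lesssim(\delta2^i)^{1/2}(1+\delta2^i)^{-5}\quad(\lambda>0).\tag7$$
There is therefore a stationary field $\vartheta\ge1$, with $\vartheta=O_p(1)$, which bounds $|\eta^{\rm rest}|$, $|P_0D^0|$, $\delta^{1/4}|Z|$, $\delta^{3/2}|\eta|$, all $\delta^{1/2}|\nabla y^\lambda|$, and $\delta^{-1/2}|y^\lambda|$ for $\lambda>0$.

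Near $M$ the order parameter splits as $A=u+w$, where $u$ is the nearest point of $M$ and $w$ is normal to $M$. Extend $u$ and $w$, as functions of $A$, and all tensors on $M$ smoothly to $\mathbb R^{18}$ with compact support. Tensors are evaluated at $u$ unless stated otherwise. With $B_{ab}=\frac12{\rm grad}_Mh^0_{ab}$, define
$$z_0=-Z^0_{ab}B_{ab},\qquad z_\perp=-\tfrac12Z^\perp_{ab}[X_a,X_b],\qquad z=z_0+z_\perp,\qquad\Gamma=\nabla Y_aX_a+z,$$
$$w_1=\sum_{\lambda>0}y_a^\lambda n_a^\lambda,\qquad\omega=w-w_1,\qquad v=\nabla u-\Gamma,\qquad v'=\nabla w-\sum_{\lambda>0}\nabla y_a^\lambda n_a^\lambda.$$
Thus $\omega,v,v'$ measure the deviation from perturbation theory.

Fix a small $r>0$. Call a point *good* if ${\rm dist}(A,M)<r$ and $\vartheta\le\delta^{-1/10}$, and *bad* otherwise. Put
$$R^2=\begin{cases}|v|^2+|v'|^2+\delta^{-2}|\omega|^2&\text{at good points},\\|\nabla A|^2+\delta^{-2}(1+|A|^4)&\text{at bad points}.\end{cases}$$

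Consider first the fluctuations orthogonal to $M$. At good points, substitute $\eta=\nabla^2y^\lambda-\lambda\delta^{-2}y^\lambda$ and complete the squares. With sums over $\lambda>0$,
$$\begin{aligned}\tfrac12|\nabla w|^2&+\tfrac12\delta^{-2}\langle w,Hw\rangle+\eta_a\,dQ_a(w)=\tfrac12|v'|^2+\tfrac12\delta^{-2}\langle\omega,H\omega\rangle\\&+\sum\Big[{\rm div}\big(\nabla y_a^\lambda\langle n_a^\lambda,w\rangle\big)-\tfrac12\kappa_\lambda h^\lambda_{aa}-\tfrac12D^\lambda_{ab}h^\lambda_{ab}-\nabla y_a^\lambda\cdot\langle dn_a^\lambda(\nabla u),w\rangle\Big].\end{aligned}\tag8$$
Here, for every $\lambda\ge0$, $\kappa_\lambda=\mathsf E(|\nabla y_1^\lambda|^2+\lambda\delta^{-2}|y_1^\lambda|^2)$.

For the directions of degeneracy, use $\eta=\nabla^2Y+\eta^{\rm rest}$ and $D^0={\rm div}Z^0+P_0D^0$. Completing the square twice gives
$$\begin{aligned}\tfrac12|\nabla u|^2+\eta_aQ_a(u)={}&{\rm div}\big(\nabla Y_aQ_a-\tfrac12Z^0_{ab}h^0_{ab}\big)+\tfrac12|v|^2-\tfrac12\kappa_0h^0_{aa}\\&+\langle z_\perp,v\rangle+\tfrac12|z_\perp|^2-\tfrac12|z_0|^2-\langle z_0,\nabla Y_aX_a\rangle+O(\vartheta).\end{aligned}\tag9$$

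Let $\rm II$ be the second fundamental form of $M$ and $V_3$ the cubic Taylor term of $V$. The remaining terms of $f$, together with the last term of (8), are
$$-\langle w,{\rm II}(\nabla u,\nabla u)\rangle+\delta^{-2}V_3(w)+\eta_aQ_a(w)-\sum_{\lambda>0}\nabla y_a^\lambda\cdot\langle dn_a^\lambda(\nabla u),w\rangle+O(\delta^{-2}|w|^4).\tag{10}$$
Let $\mathcal C$ be the explicit part of (10) at $w=w_1$, $\nabla u=\Gamma$, without the term quadratic in $z$. Let $\Xi$ be the sum of the fields under the divergences in (8) and (9). Define, at all points,
$$\mathcal P=-\tfrac12\sum_{\lambda\ge0}\kappa_\lambda h^\lambda_{aa}+\tfrac12|z_\perp|^2-\tfrac12|z_0|^2+\langle z_\perp,v\rangle-\langle z_0,\nabla Y_aX_a\rangle-\tfrac12\sum_{\lambda>0}D^\lambda_{ab}h^\lambda_{ab}+\mathcal C.$$

**Lemma 1.** *For small $r$, and then small $\delta$,*
$$cR^2-C\vartheta^{20}\le f-{\rm div}\,\Xi-\mathcal P\le CR^2+C\vartheta^{20}.$$

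*Proof.* At good points,
$$|w_1|\lesssim\delta^{1/2}\vartheta,\quad|\Gamma|\lesssim\delta^{-1/2}\vartheta,\quad|z|\lesssim\delta^{-1/4}\vartheta,\quad|\omega|\lesssim\min(r,\delta R),\quad\delta^{1/2}\vartheta\le r.$$
Inserting $w=w_1+\omega$ and $\nabla u=\Gamma+v$ shows that (10) equals $\mathcal C+O(rR^2+\vartheta^4(1+R))$. The squares in (8) and (9) are comparable to $R^2$, so the claim follows for small $r$.

At bad points,
$$|{\rm div}\,\Xi|+|\mathcal P|+|\eta_aQ_a(A)|\lesssim\delta^{-3/2}\vartheta^3(1+|A|^2)+\delta^{-1/2}\vartheta|\nabla A|.$$
This is at most $c'R^2+C(c')\delta^{-1}\vartheta^6$ for any $c'>0$. If $\vartheta\le\delta^{-1/10}$, then $A$ is far from $M$. In that case $\frac12|\nabla A|^2+\delta^{-2}V\asymp R^2$, and $\delta^{-1}\vartheta^6\ll\delta^{-2}\le R^2$. If $\vartheta>\delta^{-1/10}$, use $\delta^{-2}\le\vartheta^{20}$ and $V\ge c|A|^4-C$. ∎

To average $\mathcal P$ we need to know how $u$ varies on each scale. Put $\mathcal N=1+\|v\|$. The letter $\Phi$ denotes a smooth function on $\mathbb R^{18}$.

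**Lemma 2.** *There are stationary fields $u_n,v_n$ ($n\ge0$), equal to $u,v$ for $n\ge J+2$, with the following properties. Writing $\Gamma_n=\nabla u_n-v_n$,*
$$|u-u_n|\lesssim2^{-n/4},\qquad u-u_n=O_p(2^{-n/2}),\qquad\|v-v_n\|\lesssim2^{-n/4}\mathcal N,$$
$$\|\nabla u_n\|\lesssim2^{n/2}\mathcal N,\qquad\Gamma_n=O_p(2^{n/2}),\qquad\|\nabla\Gamma_n\|_{3/2}\lesssim2^{3n/2}\mathcal N,$$
$$\Phi(u)=\Phi(u_n)+Y_{>n,a}(X_a\Phi)(u)+O_p(2^{-n}).\tag{11}$$
*Moreover, there exists a stationary $M$-valued field $u$ with $v=O_p(1)$.*

*Proof.* For $1\le j\le J+2$, consider the vector field on $\mathbb R^{18}$
$$U_j^\alpha\mathcal X_\alpha=Y_{j,a}X_a-(\nabla^{-2}P_jD^0_{ab})B_{ab}+\tfrac12(\nabla^{-2}{\rm div}P_jW_{ab})[X_a,X_b].$$
The last two coefficients are $O_p(2^{-j})$, and their gradients are $O_p(1)$.

Fix a smooth bounded function $\sigma$ with bounded derivative and $\sigma(t)=t$ for $|t|\le1$. Replace each coefficient by $\tilde U_j=2^{-j/4}\sigma(2^{j/4}U_j)$. By Chebyshev's inequality with high moments, this changes $U_j$ and $\nabla U_j$ by $O_p(2^{-2j})$.

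Let $\mathcal T_j(x)$ be the time-one flow of $\tilde U_j^\alpha(x)\mathcal X_\alpha$. It preserves $M$, and $d\mathcal T_j^{\pm1}=1+O(2^{-j/4})$ deterministically. Starting from $u_{J+2}=u$, define $u_{j-1}=\mathcal T_j^{-1}u_j$. Taylor's formula gives the bounds on $u-u_n$ and (11). Set
$$\Gamma_n=\sum_{j\le n}\nabla U_j^\alpha\mathcal X_\alpha(u_n)-\tfrac12W_{n,ab}[X_a,X_b](u_n),\qquad v_n=\nabla u_n-\Gamma_n.$$
The Helmholtz decomposition of $W$ shows that $\Gamma_{J+2}=\Gamma$.

Differentiating the flow gives
$$\nabla u_j=d\mathcal T_j\nabla u_{j-1}+\nabla\tilde U_j^\beta\int_0^1(\mathcal T^t_{j*}\mathcal X_\beta)(u_j)\,dt,\qquad\mathcal T^t_{j*}\mathcal X_\beta=\mathcal X_\beta-t\tilde U_j^\alpha[\mathcal X_\alpha,\mathcal X_\beta]+O(|\tilde U_j|^2).$$
The commutator terms containing two factors $Y$ are exactly the increment of $-\frac12W_{n,ab}[X_a,X_b]$. The other commutator terms and the remainders are $O_p(j2^{-j/2})$, because $W_n=O_p(n)$. Hence
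$$v_j=d\mathcal T_j\,v_{j-1}+O_p(j2^{-j/2}).\tag{12}$$
Iterating backwards gives $\|v_n\|\lesssim\mathcal N$, and summing the increments gives the bound on $v-v_n$. The other bounds follow from the formula for $\Gamma_n$ and Hölder's inequality.

For the last assertion, take $u_0$ to be a constant point of $M$ and run the flows forwards. Then $v_0=0$, and (12) gives $v=O_p(1)$. ∎

We use three estimates for a stationary polynomial $F$ in the noise. Let $\|F\|_{-1}=\|(1-\nabla^2)^{-1/2}F\|$. Replacing $u$ by $u_n$ gives $|\mathsf EF\Phi(u)|\lesssim2^{-n/2}\|F\|+2^{n/2}\mathcal N\|F\|_{-1}$. Optimizing in $n$,
$$|\mathsf EF\Phi(u)|\lesssim\mathcal N\,\|F\|^{1/2}\|F\|_{-1}^{1/2}.\tag{13}$$

Next write $F=F_0+{\rm div}F_1$ with $F_0=(1-\nabla^2)^{-1}F$ and $F_1=-\nabla F_0$. The product rule and hypercontractivity give
$$\|Z_iF\|_{-1}\lesssim2^i\|Z_i\|\,\|F\|_{-1}.\tag{14}$$

Finally, let $|F|_*$ be the $L^{6/5}(dx)$ norm of $\|D_xF(0)\|$, where $D_x$ is the functional derivative with respect to $\xi(x)$. The kernel of $(1-\nabla^2)^{-1/2}$ is positive, so the Gaussian Poincaré inequality and the Sobolev inequality give $\|F^\circ\|_{-1}\lesssim|F|_*$. The Leibniz rule gives $|FF'|_*\lesssim|F|_*\|F'\|+\|F\|\,|F'|_*$. We have
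$$|Y_j|_*\lesssim2^{-3j/2},\qquad|\nabla Y_j|_*\lesssim2^{-j/2},\qquad|Z_i|_*\lesssim2^{-i/2}\quad(i\ge1).\tag{15}$$

The first two bounds follow from the kernels by scaling. For the third, $Z_i$ is a finite sum of terms $K_i*(GG')^\circ$. Here $\hat K_i$ is odd and of size $2^{-i}$, and $G,G'$ are either both components of $\nabla Y$ or both massive. For any function $h$, $\|\int hG'\|\lesssim\|h\|_{\dot H^{-1}}\lesssim\|h\|_{L^{6/5}}$. If $g$ is the kernel of $G$, Fubini's theorem therefore bounds each term of $|Z_i|_*$ by $\|K_i\|_{L^{6/5}}\|g\|_{L^{6/5}}\lesssim2^{-i/2}$.

**Lemma 3.** *For smooth $\Phi$ (vector-valued in (a)):*

- (a) $\mathsf E\,Z^\perp\cdot\langle\Phi(u),v\rangle=O(\mathcal N^{3/2})$;
- (b) $\mathsf E\,Z\cdot Z'\,\Phi(u)=\mathsf E(Z\cdot Z')\,\mathsf E\Phi(u)+O(\mathcal N)$;
- (c) $\mathsf E\,Z^\lambda_{ab}\cdot\nabla Y_c\,\Phi(u)=O(\mathcal N)$ *for $\lambda\ge0$*;
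- (d) $\mathsf E\,D^\lambda_{ab}\Phi(u)=O(\mathcal N)$ *for $\lambda>0$*;
- (e) $\mathsf E\,\mathcal C=O(\mathcal N)$.

*Proof.* (a) The piece $Z_0^\perp$ contributes $O(\mathcal N)$. For $i\ge1$ take $n=\lfloor i/4\rfloor$ and replace $u,v$ by $u_n$ and $v_n=\nabla u_n-\Gamma_n$. The error is $O(2^{-n/4}\mathcal N)$.

Write $Z_i^\perp={\rm curl}\,\Sigma_i$ with $\Sigma_i=O_p(2^{-i})$. Integration by parts bounds the term with $\Gamma_n$ by $2^{-i+3n/2}\mathcal N$. For the other term put $\Psi=\Phi(u_n)$. Interpolation between $L^2$ and $L^\infty$ gives
$$\|\Psi-P_{\le i}\Psi\|_4+2^{-i}\|\nabla P_{\le i}\Psi\|_4\lesssim(2^{-i}\|\nabla u_n\|)^{1/2}.$$
In the part with $P_{\le i}\Psi$, integrate by parts and use ${\rm curl}\,\nabla u_n=0$. Altogether
$$|\mathsf EZ_i^\perp\cdot\langle\Psi,\nabla u_n\rangle|\lesssim2^{-i/2}\|\nabla u_n\|^{3/2}\lesssim2^{-5i/16}\mathcal N^{3/2}.$$
All these bounds are summable in $i$.

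(b) Let $F=(Z_i\cdot Z_j')^\circ$ and $m=\max(i,j)$. Then $\|F\|\lesssim1$ and $\|F\|_{-1}\lesssim2^{-m/2}$. For $|i-j|\ge3$ the latter holds because the spectrum lies in $|k|\gtrsim2^m$. For $|i-j|\le2$ it follows from (15), and it is trivial for $m\le2$. Apply (13) and sum.

(c) Let $\zeta=Z^\lambda_{i,ab}\cdot\nabla Y_{j,c}$ and $m=\max(i,j)$, so that $\|\zeta\|\lesssim2^{m/2}$. We first show that
$$\|\zeta\|_{-1}\lesssim2^{-m/2}.\tag{16}$$
For $|i-j|\ge3$ this again follows from the spectrum. For $|i-j|\le2$ the spectrum lies in $|k|\lesssim2^m$, and it suffices to bound the spectral density by $C2^{-2m}$.

The density of the third Wiener chaos is at most $C\|Z_i\|^2$ times the supremum of the density of $\nabla Y_j$, which gives this bound. The symbol of the first chaos is a sum of terms
$$\hat g(k)\int\hat K_i(k+q)\,\hat g'(q)\,\hat g_j(-q)\,d^3q,$$
where $\hat g,\hat g',\hat g_j$ are the symbols of $G$, $G'$ and a component of $\nabla Y_j$. For $\lambda=0$ the integrand is odd at $k=0$. Since $|\nabla\hat K_i|\lesssim2^{-2m}$, the integral is $O(|k|2^{-m})$ and the symbol is $O(2^{-m})$. For $\lambda>0$, absolute values already give $\delta^22^m(1+\delta2^m)^{-2}\le2^{-m}$. This proves (16).

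Now use (11) with $n=\lfloor7m/8\rfloor$. The remainder contributes $O(2^{-3m/8})$. By (16), the term $\Phi(u_n)$ contributes $O(2^{-m/16}\mathcal N)$. What remains is $\mathsf E\,\Theta_d\,(X_d\Phi)(u)$, where $\Theta=\zeta Y_{>n}$ and $\|\Theta\|\lesssim2^{m/16}$. We claim that $\|\Theta^\circ\|_{-1}\lesssim2^{-3m/16}$.

If $i\ge m/2$, this follows from (15) and the Leibniz rule. If $i<m/2$, then $j=m$. The field $F=\nabla Y_jY_{>n}$ has zero mean by parity, and $|F|_*\lesssim2^{-13m/16}$, so (14) gives the claim.

By (13), $\Theta^\circ$ contributes $O(2^{-m/16}\mathcal N)$. By (16), $\mathsf E\Theta=\mathsf E\zeta Y+O(2^{-m/16})$. Summing over $i,j$ gives
$$\mathsf EZ^\lambda_{ab}\cdot\nabla Y_c\,\Phi(u)=\mathsf E(Z^\lambda_{ab}\cdot\nabla Y_c\,Y_d)\,\mathsf E(X_d\Phi)(u)+O(\mathcal N).$$
Since $Z^\lambda_{ab}$ is symmetric in $a,b$, Wick's theorem makes the first factor symmetric in $c,d$. It therefore equals
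$$\tfrac12\mathsf EZ^\lambda_{ab}\cdot\nabla(Y_cY_d)=-\tfrac12\mathsf ED^\lambda_{ab}Y_cY_d+O(1).$$
This is $O(1)$, because $\mathsf E\,Y\nabla y^\lambda=0$ and, for $\lambda>0$, $\mathsf E\,Yy^\lambda=O(\delta)$.

(d) Write $D^\lambda=P_0D^\lambda+{\rm div}Z^\lambda$, integrate by parts, and insert $\nabla u=\nabla Y_cX_c+z+v$. Apply (c) to the first term, (b) to the second, and the Cauchy–Schwarz inequality to the third. The bounds $\|Z^\lambda\|\lesssim1$ and $\mathsf EZ^\lambda\cdot Z=O(1)$ follow from (7), since only pieces with $|i-j|\le2$ are correlated.

(e) The terms of $\mathcal C$ have the form $\delta GG'G''\Phi(u)$ or $\delta GG'Z\Phi(u)$. Here $G=\delta^{-1}y^\lambda$ with $\lambda>0$, and $G',G''$ are massive or are components of $\nabla Y$. A field $F$ of zero mean with spectral density $S_F$ satisfies
$$\|F\|_{-1}^2\lesssim\delta^{-1}\sup S_F+\delta^2\|F\|^2.$$

In $F=\delta GG'G''$, either two factors are gradients or none is. A gradient has zero contraction with a non-gradient, so the first chaos is massive. The third chaos has density at most $C\delta^2\sup S_G\,\|G'\|^2\|G''\|^2$. Thus $S_F\lesssim\delta^2$, $\|F\|\lesssim\delta^{-1/2}$ and $\|F\|_{-1}\lesssim\delta^{1/2}$. Now (13) gives $O(\mathcal N)$.

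In the second type of term, $G'$ is a gradient. So $F=\delta GG'$ has zero mean, $\|F\|\lesssim1$, $S_F\lesssim\delta^3$ and $\|F\|_{-1}\lesssim\delta$. By (13) and (14), the piece $Z_i$ contributes $O((\delta2^i)^{1/2}\|Z_i\|\mathcal N)$. This sums to $O(\mathcal N)$ by (7). ∎

Only the first three terms of $\mathcal P$ are left. For the first, $\frac12\sum_\lambda\kappa_\lambda h^\lambda_{aa}=c_2/\delta+O(1)$ on $M$. For the other two, Wick's theorem gives
$$\mathsf EZ^0_{ab}\cdot Z^0_{cd}=I_0(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}),\qquad\mathsf EZ^\perp_{ab}\cdot Z^\perp_{cd}=I_\perp(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc})+O(1).$$
The numbers $I_0$ and $I_\perp$ are the integrals, over $d^3p\,d^3q/(2\pi)^6$, of
$$S(\delta p)S(\delta q)\frac{(p\cdot q)^2}{p^4q^4|p+q|^2}\qquad\text{and}\qquad S(\delta p)S(\delta q)\frac{|p\times q|^2}{p^4q^4|p+q|^2},$$
with the cutoffs introduced above.

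Both fractions are homogeneous of degree $-6$, and their only singularities are integrable inverse squares. The cutoffs therefore affect only the $O(1)$ term.

The function $p_ip_j/p^4$ is the Fourier transform of $(\delta_{ij}-\hat x_i\hat x_j)/8\pi|x|$, whose square is $1/32\pi^2x^2$. Hence, at fixed $k=p+q$,
$$\int\frac{d^3p}{(2\pi)^3}\frac{(p\cdot q)^2}{p^4q^4}=\frac1{16|k|},\qquad\int\frac{d^3p}{(2\pi)^3}\frac1{p^2q^2}=\frac1{8|k|}.$$
It follows that both $I_0$ and $I_\perp$ equal $I+O(1)$, where $I=S(0)^2\ln\delta^{-1}/32\pi^2$.

Put $\mathcal R=\|R\|$. Then $\mathcal N\lesssim1+\mathcal R$, and $u\notin M$ with probability at most $\delta^2\mathcal R^2$. Lemma 3 and (2) give
$$\mathsf E\mathcal P=-c_2/\delta+\tfrac14\mathfrak cI+O(1+\mathcal R^{3/2}+\delta\mathcal R^2).$$
By stationarity $\mathsf E\,{\rm div}\,\Xi=0$. Lemma 1 and Young's inequality now yield, for every stationary field of finite energy,
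$$c\mathcal R^2-C\le\mathsf Ef+c_2/\delta-c_4\ln\delta^{-1}\le C\mathcal R^2+C.\tag{17}$$

It remains to exhibit a field with $\mathcal R=O(1)$. Take the $M$-valued $u$ of Lemma 2 and put
$$A=u+\sum_{\lambda>0}\delta^{1/4}\sigma(\delta^{-1/4}y_a^\lambda)\,n_a^\lambda(u).$$
Its nearest point on $M$ is $u$. Where $\vartheta\le\delta^{-1/10}$, the point is good, $\omega=0$, and $|v'|\lesssim|w_1'||\nabla u|\lesssim\vartheta^2+|v|$, where $|w_1'|=\sum_{\lambda>0}|y^\lambda|$. Elsewhere $R^2\lesssim\vartheta^{20}+|v|^2$. Thus $\mathcal R=O(1)$, and (17) proves (3). Inequality (4) follows from (17) and the bound $\min\{{\rm dist}(A,M)^2,1\}\lesssim\delta^2R^2+\delta\vartheta^2$. For a robust $M$, all $X_a$ vanish and $\mathfrak c=0$.

Consider now the ABM phase, $A=\Delta\,\mathbf d\otimes\chi$, with $\chi=(\mathbf m+i\mathbf n)/\sqrt2$ and $\mathbf l=\mathbf m\times\mathbf n$. Take an increment $\mathbf d\otimes(a_1\chi+a_2\chi^*+a_3\mathbf l)$, plus similar increments with coefficients $a_i'$ along the two spin directions orthogonal to $\mathbf d$. To second order,
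$$V=2\tau({\rm Re}\,a_1)^2+2\Delta^2\beta_{13}|a_2|^2+\Delta^2\sum\big[-2\beta_5({\rm Im}\,a_1')^2+(\beta_3-\beta_{45})|a_2'|^2-\beta_{45}|a_3'|^2\big].$$
The gradient of $Q_a$ is $2\Delta\,\mathbf d\otimes T_a\chi$. The squared components of $T_a\chi$ along $\mathbf l,\chi,\chi^*$, summed over $a$, are $1/2$, $1/6$ and $1$. This gives $c_2$ in (5).

Since the $X_a$ are gradients on $M$,
$$\mathfrak c=-4\sum_{a,b}\langle\nabla_{X_a}X_b,\nabla_{X_b}X_a\rangle,\tag{18}$$
where $\nabla_X$ is the covariant derivative on $M$. The map $A\mapsto\mathbf l$ is a Riemannian submersion onto the sphere with metric $\frac12\Delta^2d\mathbf l^2$, and $Q_a=-\frac12\Delta^2\,\mathbf l\cdot T_a\mathbf l$. So $X_a$ is the horizontal lift of $-2(T_a\mathbf l)_\perp$.

At $\mathbf l=\hat z$, choose $T_1=(\hat x\hat z+\hat z\hat x)/\sqrt2$ and $T_2=(\hat y\hat z+\hat z\hat y)/\sqrt2$. Only $X_1$ and $X_2$ are nonzero there, and the Hessians of $Q_1,Q_2$ on the sphere vanish. By O'Neill's formula [16], $\nabla_{X_a}X_b=\frac12[X_a,X_b]$ is vertical for $a,b\in\{1,2\}$. By the Mermin–Ho relation [17], $[X_1,X_2]$ rotates the phase at the rate $|2T_1\mathbf l\times2T_2\mathbf l|=2$. Its length is therefore $2\Delta$, and $\mathfrak c=8\Delta^2$. This completes (5).

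For (6), let $\theta(\dot u)={\rm Im}\,{\rm tr}(u^\dagger\dot u)/\Delta^2$, so that $v_s=(\hbar/2m)\theta(\nabla u)$. Under the stated energy bound, (17) gives $\mathcal R=O(1)$. On $M$ the form $\theta$ annihilates $X_a$ and $B_{ab}$, so $\theta(\nabla u)=\theta(z_\perp+v)$ at good points. Bad points contribute $O(1)$ to the mean square of either side. Parts (a) and (b) of Lemma 3 give
$$\mathsf E|\theta(\nabla u)|^2=\tfrac12I\sum_{a,b}\theta([X_a,X_b])^2+O(1)=4I+O(1).$$
Restoring units gives (6), and the theorem is proved. ∎

Comparison of (5) and (6) shows that the logarithmic term is exactly the kinetic energy $K\Delta^2(2m/\hbar)^2\,\mathsf Ev_s^2$ of the superflow.

The hypotheses hold for the ABM phase whenever
$$\beta_1,\ \beta_5,\ \beta_{45}<0,\qquad\beta_{13},\ \beta_{245}>0,\qquad2\beta_{45}<3\beta_1+\beta_3.$$
The last condition says that ABM lies below BW. Nondegeneracy is seen from the expansion of $V$ above. For absolute minimality, take $|A|=1$ and write
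$$\sum_s\beta_sI_s-\beta_{245}=\beta_1I_1+\beta_3I_3+|\beta_{45}|(1-I_4)+|\beta_5|(I_4-I_5).$$
The Cauchy–Schwarz inequality gives $I_5\le I_4$ and $I_1\le3I_3$. Applied to the $2\times2$ minors of $A$, it also gives $I_1\le I_3+1-I_4$. A convex combination of the two bounds on $I_1$ shows that the right side is nonnegative. It vanishes only if $I_3=0$ and $I_4=I_5=1$, that is, on the ABM orbit.

The proof of (3) applies equally to the vector order parameter of Imry and Ma [6], where $M$ is a sphere and $Q_a=A_a$. There $\nabla_{X_a}X_b=-u_bX_a$ and $u_aX_a=0$, so (18) gives $\mathfrak c=0$. The logarithm is thus missed when ³He-A is described by the vector $\mathbf l$ alone.

The results concern the minimum of the functional (1) at fixed temperature and weak disorder. The constants are not claimed to be uniform as $\tau\to0$ or near a degeneracy between phases. Thermal fluctuations and long-range order are not treated. Neither is the gradient energy with three unequal constants, for which $v_s$ already has a part linear in the disorder [10].

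Within this model, fluctuations in the directions of degeneracy give a convergent gain of order $\varepsilon^2$, followed by a loss of order $\varepsilon^4\ln(1/\varepsilon)$. The loss exceeds the Imry–Ma gain invoked in Refs. [4,5], but it is far below the estimates of Refs. [1,2]. By (4), a robust phase that does not minimize $f_0$ cannot be the ground state at weak disorder.
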